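\documentclass[12pt,british]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{babel}
\usepackage{enumerate}

\newcommand{\R}{\ensuremath{\mathbb R}}
\newcommand{\Z}{\ensuremath{\mathbb Z}}
\newcommand{\CC}{\ensuremath{\mathbb C}}
\newcommand{\rp}{\ensuremath{{\mathbb R}P^2}}
\newcommand{\St}[1]{\ensuremath{{\mathbb S}^{#1}}}
\newcommand{\map}[3]{\ensuremath{#1\colon\thinspace #2\longrightarrow #3}}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheoremstyle{aside}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{aside}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Borsuk-Ulam theorem\\ for maps into a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\tau$ be a free cellular involution of a connected $CW$-complex $X$ such that $\pi_1(X/\tau)$ is the fundamental group of a closed surface, and let $S$ be a closed surface other than $\St{2}$ and $\rp$. Gon\c{c}alves and Guaschi determined when every map from $X$ to $S$ collapses an orbit of $\tau$. Their hardest case rests on a long computation in a nilpotent quotient of a surface braid group. We give a short, elementary proof of the whole classification. The computation is replaced by two observations about first Betti numbers, which turn a map into $S$ that collapses no orbit into such a map into the torus, and then into the plane. No presentation of a braid group is used, and $X$ need not be finite dimensional.
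\end{abstract}

\section{Introduction}\label{sec:intro}

In 1933, K.~Borsuk confirmed a conjecture of St.~Ulam by showing that no continuous map from $\St{n}$ to $\R^n$ distinguishes every point from its antipode~\cite{Bo}. The question makes sense for any space $X$ with a free involution $\tau$, and for any target $Y$. Let us call a continuous map $\map{f}{X}{Y}$ \emph{separating} if $f(\tau(x))\neq f(x)$ for all $x\in X$. The triple $(X,\tau,Y)$ has the \emph{Borsuk-Ulam property} if there is no separating map from $X$ to $Y$.

The case of maps from a closed surface to the plane was settled by Gon\c{c}alves~\cite{Go}. Gon\c{c}alves and Guaschi~\cite{GG} then treated maps into a closed surface $S$, by translating the problem into an equation in the $2$-string braid group of $S$. They obtain solutions from the presentations of Fadell and Husseini~\cite{FH} and of Scott~\cite{Sc}. In the two main cases where there is no solution they give separate arguments, the second of which analyses the lower central series of the pure braid group and occupies a large part of their paper. The braid method has since been extended to individual homotopy classes~\cite{GGL1}, to cyclic actions~\cite{GGL2} and to $n$-valued maps~\cite{LP}. These papers refer to~\cite{GG} for the classification, and we know of no other proof of it. Our purpose is to give a short one.

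In what follows, closed surfaces are connected, $S$ and $M$ denote closed surfaces, and $S_g$ (resp.\ $N_l$) is the orientable (resp.\ non-orientable) one of genus $g$ (resp.\ $l$). The space $X$ is a connected $CW$-complex of any dimension, $\tau$ is a free cellular involution of $X$, and $\map{\theta_\tau}{\pi_1(X/\tau)}{\Z_2}$ is the surjection that classifies the double covering $\map{p}{X}{X/\tau}$. Two homomorphisms from a group to $\Z_2$ are \emph{equivalent} if they differ by an automorphism of that group. We write $[a,b]=aba^{-1}b^{-1}$. The result to be proved is the following.

\begin{thm}[{\cite[Theorem~12]{GG}}]\label{th:main}
Let $S\neq\St{2},\rp$, and assume that $\pi_1(X/\tau)$ is isomorphic to the fundamental group of a closed surface. The triple $(X,\tau,S)$ has the Borsuk-Ulam property in the following three cases, and in no other:
\begin{enumerate}[(a)]
\item $\pi_1(X/\tau)\cong\pi_1(\rp)$.
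\item $S$ is orientable, $\pi_1(X/\tau)\cong\pi_1(N_2)=\langle\alpha,\beta\mid\alpha\beta\alpha\beta^{-1}\rangle$, and $\theta_\tau(\alpha)=\overline1$.
\item $S$ is orientable, $\pi_1(X/\tau)\cong\pi_1(N_3)=\langle v,a_1,a_2\mid v^2[a_1,a_2]\rangle$, and $\theta_\tau$ is equivalent to the homomorphism $\theta$ that sends $v,a_1,a_2$ to $\overline1,\overline1,\overline0$ respectively.
\end{enumerate}
\end{thm}

The three cases take a common form if we use the presentation
\begin{equation}\label{eq:pres}
\pi_1(N_l)=\langle c_1,\ldots,c_l\mid c_1^2\cdots c_l^2\rangle,
\end{equation}
where $c_i$ is the orientation-reversing loop through the $i$th cross-cap. We say that a homomorphism from $\pi_1(N_l)$ to $\Z_2$ has \emph{type} $(k,m)$ if it sends $k$ of the $c_i$ to $\overline1$ and the other $m=l-k$ to $\overline0$.

\begin{thm}\label{th:type}
Let $S\neq\St{2}$, and let $\pi_1(X/\tau)$ be identified with $\pi_1(M)$ by any isomorphism. Then $(X,\tau,S)$ has the Borsuk-Ulam property if and only if $M$ is non-orientable and either
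\begin{enumerate}[(a)]
\item $\theta_\tau$ has type $(1,0)$, or
\item $S$ is orientable, and $\theta_\tau$ has type $(1,1)$ or $(1,2)$.
\end{enumerate}
\end{thm}

This is Theorem~\ref{th:main} written in other generators, except that it also allows the target $\rp$ (compare~\cite[Theorem~2]{GG}). The new ingredient is the next statement, which deals with the types $(1,1)$ and $(1,2)$ at the same time. Here $b_1$ denotes the rank of the first integral cohomology group.

\begin{thm}\label{th:betti}
Let $g\geq1$. Assume that $\pi_1(X)$ is finitely generated, and that
\begin{equation}\label{eq:betti}
b_1(X)\leq3\quad\text{and}\quad b_1(X)\leq b_1(X/\tau)+1.
\end{equation}
If there is a separating map from $X$ to $S_g$, then there is one from $X$ to the plane.
\end{thm}

The first inequality allows us to replace $S_g$ by the torus, and the second to replace the torus by the plane. Finite fundamental groups are also admitted in~\cite{GG}, and we recover that case as well.

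\begin{prop}[{\cite[Proposition~4]{GG}}]\label{prop:fin}
For $S\neq\St{2},\rp$, every triple $(X,\tau,S)$ with $\pi_1(X)$ finite has the Borsuk-Ulam property.
\end{prop}

Besides elementary algebraic topology, we use one classical consequence of the classification of surfaces (see~\cite{Ri}):
\begin{itemize}
\item[$(\ast)$] \emph{A connected orientable surface without boundary whose fundamental group is finitely generated is homeomorphic to the complement of a finite, possibly empty, subset of some $S_h$.}
\end{itemize}

In Section~\ref{sec:gen}, we discuss maps into the plane, prove Proposition~\ref{prop:fin}, and construct all the separating maps that we need. This part follows the strategy of~\cite{GG}, but the two braid relations involved are read off from explicit homotopies, and the case analysis is reduced to counting. Section~\ref{sec:nonor} completes the proof of Theorem~\ref{th:type} for non-orientable targets. In Section~\ref{sec:or}, we prove Theorem~\ref{th:betti}, and then Theorem~\ref{th:type} for orientable targets. The change of generators that gives Theorem~\ref{th:main} is in the Appendix.

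\section{Generalities}\label{sec:gen}

A separating map remains separating if we lift it to a covering space of the target, or compose it with an injective map. We identify the plane with $\CC$. The following lemma is well known (cf.~\cite{Go}).

\begin{lem}\label{lem:plane}
If there is a separating map $\map{f}{X}{\CC}$, then $\theta_\tau$ is the reduction modulo $2$ of a homomorphism $\map{\lambda}{\pi_1(X/\tau)}{\Z}$.
\end{lem}

\begin{proof}
The map $d=(f-f\circ\tau)/\lvert f-f\circ\tau\rvert$ from $X$ to $\St{1}$ satisfies $d\circ\tau=-d$, so its pointwise square descends to a map from $X/\tau$ to $\St{1}$. Let $\lambda$ be the induced homomorphism. The value of $\lambda$ on a loop is the number of half-turns made by $d$ along a lift of the loop to $X$. This number is even exactly when the lift is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fin}]
Since $\pi_1(S)$ is torsion free, a separating map from $X$ to $S$ would lift to the universal covering of $S$, which is a plane. Lemma~\ref{lem:plane} would then give a non-zero homomorphism from the finite group $\pi_1(X/\tau)$ to $\Z$.
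\end{proof}

We turn to the construction of separating maps. Let $F_2(S)$ (resp.\ $D_2(S)$) be the space of ordered (resp.\ unordered) pairs of distinct points of $S$. Both are connected. The elements of $B_2(S)=\pi_1(D_2(S))$ are called \emph{braids}. The double covering $F_2(S)\to D_2(S)$ is classified by a surjection $\map{\pi}{B_2(S)}{\Z_2}$. We call a braid \emph{odd} if its image is $\overline1$, that is, if it exchanges the two points, and \emph{even} otherwise. Recall that freely homotopic loops represent conjugate braids, and note that conjugation preserves parity.

The next lemma is the part of~\cite[Proposition~13]{GG} that we require.

\begin{lem}\label{lem:crit}
Let $\pi_1(X/\tau)$ be identified with $\pi_1(M)$, where $M\neq\rp$. If there is a homomorphism $\map{\phi}{\pi_1(M)}{B_2(S)}$ such that $\pi\circ\phi=\theta_\tau$, then there is a separating map from $X$ to $S$.
\end{lem}

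\begin{proof}
As $\theta_\tau$ is onto, $M\neq\St{2}$. So $M$ is aspherical, and the identification is induced by a map $X/\tau\to M$~\cite[Proposition~1B.9]{Ha}. Further, $\phi$ is induced by a map $M\to D_2(S)$: define it on the wedge of circles that forms the $1$-skeleton of $M$, and extend it over the $2$-cell, using the fact that $\phi$ kills the relator. Since $\pi\circ\phi=\theta_\tau$, the pull-back of $F_2(S)\to D_2(S)$ by the composite is the covering $p$. We thus obtain an equivariant map $X\to F_2(S)$. It has the form $(f,f\circ\tau)$, and $f$ is separating.
\end{proof}

Equivalent forms of the following two relations are extracted in~\cite{GG} from the presentations of~\cite{FH,Sc}. We prove them directly.

\begin{lem}\label{lem:braids}
Let $S\neq\St{2}$.
\begin{enumerate}[(a)]
\item There are an odd braid $v$ and even braids $a,b$ such that $v^2[a,b]=1$.
\item If $S$ is non-orientable, there are an odd braid $x$ and an even braid $y$ such that $x^2y^2=1$.
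\end{enumerate}
\end{lem}

\begin{proof}
(a) Take simple closed curves $\map{\gamma,\delta}{\R/4\Z}{S}$ that meet at a single point, and transversally: a meridian and a longitude of a handle, or the core of a M\"obius band and a small perturbation of it. Choose the parameters and a chart $\CC$ about this point so that $\gamma(s)=s$ and $\delta(t)=-it$ for $\lvert s\rvert,\lvert t\rvert\leq1$. Then $(s,t)\mapsto(\gamma(s),\delta(t))$ maps the torus $(\R/4\Z)^2$, minus the open unit disc about the origin, into $F_2(S)$. The boundary of a torus with one hole is a commutator, so the loop
\[
z=s+it\longmapsto(s,-it),\qquad\lvert z\rvert=1,
\]
represents a commutator $[a,b]$ of even braids. The linear homotopy from this loop to the loop $z\mapsto(z/2,-z/2)$ stays in $F_2(S)$, because the difference of the two coordinates is always $z$. In $D_2(S)$, the latter loop runs twice round an odd loop $\sigma$. So $[a,b]$ is conjugate to $\sigma^2$, and we take $v$ to be the corresponding conjugate of $\sigma^{-1}$.

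\smallskip
(b) The surface $S$ contains an open M\"obius band, which we regard as the quotient of $\CC$ by the glide reflection $z\mapsto\overline z+1$. Let $q$ be the quotient map. For $\lvert z\rvert=1/4$, consider
\[
s\longmapsto\{q(s+z),\,q(s-z)\},\qquad 0\leq s\leq2.
\]
The two points are distinct, since a non-trivial deck transformation changes real parts by a non-zero integer. So this is a loop in $D_2(S)$, and its free homotopy class does not depend on $z$. Now $q(s+1\pm z)=q(s\pm\overline z)$. Hence the loop runs twice round an odd loop $x$ when $z=i/4$, and twice round an even loop $w$ when $z=1/4$. So $x^2$ is conjugate to $w^2$, and we take $y$ to be the corresponding conjugate of $w^{-1}$.
\end{proof}

We shall use three identities that hold in any group, as one sees by cancellation. They are classical; the second expresses Dyck's theorem that $N_1\#S_1$ is homeomorphic to $N_3$.
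\begin{align}
x^2y^2&=y^2\,(y^{-2}xy^2)^2,\label{eq:swap}\\
v^2[a,b]&=(va)^2\,\bigl((bva)^{-1}\bigr)^2\,\bigl(bv[a,b]\bigr)^2,\label{eq:dyck}\\
v^2[a,b]&=v^2\,a^2\,(a^{-1}b)^2\,(b^{-1})^2.\label{eq:four}
\end{align}

\begin{prop}\label{prop:exist}
Under the hypotheses of Theorem~\ref{th:type}, there is a separating map from $X$ to $S$ in every case other than (a) and (b) of that theorem.
\end{prop}

\begin{proof}
Since the type $(1,0)$ is excluded, $M\neq\rp$, and it is enough to find $\phi$ as in Lemma~\ref{lem:crit}. Let $v,a,b$ be as in Lemma~\ref{lem:braids}(a). If $M$ is orientable, its relator is a product of commutators, so we may send each standard generator to $v$ or to $1$, according as its image under $\theta_\tau$ is $\overline1$ or $\overline0$.

Let $M=N_l$. Call $(k,m)$ \emph{realisable} if there is a list of $k$ odd and $m$ even braids whose squares have product $1$. By~\eqref{eq:swap}, we may then arrange for the parities to occur in any prescribed order. So by~\eqref{eq:pres}, $\phi$ exists whenever the type of $\theta_\tau$ is realisable. If $(k,m)$ is realisable then so are $(k+2,m)$ and $(k,m+1)$, by appending $v,v^{-1}$ or $1$ to the list. The empty list realises $(0,0)$, equation~\eqref{eq:dyck} realises $(3,0)$, and equation~\eqref{eq:four} realises $(1,3)$. This accounts for all pairs except $(1,0)$, $(1,1)$ and $(1,2)$. If $S$ is non-orientable, Lemma~\ref{lem:braids}(b) realises $(1,1)$, and hence $(1,2)$.
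\end{proof}

\begin{rem}
The antipodal pairs form a projective plane in $D_2(\St{2})$, which provides an odd braid of order $2$. So $\phi$ always exists if $S=\St{2}$, and there is a separating map into $\St{2}$ whenever $M\neq\rp$. This restriction is unnecessary if $X$ is itself a closed surface, as we may then take $M=X/\tau$ in the proof of Lemma~\ref{lem:crit}. With Theorem~\ref{th:type}, this covers all triples in which $X$ and $S$ are closed surfaces.
\end{rem}

\section{The non-orientable case}\label{sec:nonor}

\begin{proof}[Proof of Theorem~\ref{th:type} for $S$ non-orientable]
By Proposition~\ref{prop:exist}, it remains to establish the Borsuk-Ulam property for the type $(1,0)$. Here $X$ is simply connected, so Proposition~\ref{prop:fin} applies if $S\neq\rp$. This is all that is needed for Theorem~\ref{th:main}.

Let $S=\rp$. As in the proof of Lemma~\ref{lem:crit}, the isomorphism $\pi_1(\rp)\cong\pi_1(X/\tau)$ is induced by a map $\rp\to X/\tau$, which is covered by an equivariant map $\St{2}\to X$. Composing this with a separating map and lifting, we would obtain $\map{f}{\St{2}}{\St{2}}$ such that $f(-x)\neq\pm f(x)$ for all $x$. Normalising $f(x)\pm tf(-x)$, where $0\leq t\leq1$, shows that $f$ is homotopic both to an even map and to an odd map. This is impossible: an even self-map of $\St{2}$ has degree zero, while an odd one has odd degree by Borsuk's theorem~\cite[Proposition~2B.6]{Ha}.
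\end{proof}

\section{The orientable case with $S\neq\St{2}$}\label{sec:or}

Recall that $H^1(X;\Z)=\operatorname{Hom}(\pi_1(X),\Z)$ is torsion free, and that it is the group of homotopy classes $[u]$ of maps $\map{u}{X}{\St{1}}$ under pointwise multiplication.

\begin{proof}[Proof of Theorem~\ref{th:betti}]
Let $\map{f}{X}{S_g}$ be separating.

\smallskip\noindent
\emph{Step 1: from $S_g$ to the torus.} Lift $f$ to the connected covering $S'$ of $S_g$ whose fundamental group is $f_\#(\pi_1(X))$. This group is a quotient of $\pi_1(X)$, so it is finitely generated, and $b_1(S')\leq b_1(X)\leq3$. By~$(\ast)$, $S'$ is the complement of a finite subset of some $S_h$, and $2h\leq b_1(S')$ gives $h\leq1$. Moreover, $S'$ is not the whole sphere, because it covers $S_g$. So $S'$ embeds in the torus, and we obtain a separating map
\[
\map{(f_1,f_2)}{X}{\St{1}\times\St{1}}.
\]

\noindent
\emph{Step 2: from the torus to the plane.} The homomorphism $p^*$ from $H^1(X/\tau;\Z)$ to $H^1(X;\Z)$ is injective, since $\pi_1(X)$ has finite index in $\pi_1(X/\tau)$. Its image is fixed by $\tau^*$. Thus the image of $1-\tau^*$ has rank at most $b_1(X)-b_1(X/\tau)\leq1$, and there are integers $n_1,n_2$, not both zero, such that
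\[
(1-\tau^*)\bigl(n_1[f_1]+n_2[f_2]\bigr)=0.
\]
As $H^1(X;\Z)$ is torsion free, we may take them to be coprime. Then $z_1^{n_1}z_2^{n_2}$ is the first coordinate of an automorphism of $\St{1}\times\St{1}$. After composing $(f_1,f_2)$ with this automorphism, we may assume that $f_1$ is homotopic to $f_1\circ\tau$. So there is a continuous function $\map{\psi}{X}{\R}$ such that
\[
f_1/(f_1\circ\tau)=e^{2i\psi}.
\]
Set $u=f_1e^{-i\psi}$. Its square $u^2=f_1\cdot(f_1\circ\tau)$ is invariant under $\tau$. Since $X$ is connected, either $u\circ\tau=-u$ or $u\circ\tau=u$.

In the first case, $u$ is a separating map into $\CC$. In the second case, $e^{\psi}f_2$ is one. Indeed, if it took the same value at $x$ and $\tau(x)$, then so would $\psi$ and $f_2$, and so would $f_1=ue^{i\psi}$. This contradicts the fact that $(f_1,f_2)$ is separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:type} for $S$ orientable]
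By Propositions~\ref{prop:fin} and~\ref{prop:exist}, it remains to establish the Borsuk-Ulam property when $M=N_{m+1}$ and $\theta_\tau$ has type $(1,m)$, where $m\in\{1,2\}$.

The group $\pi_1(X)\cong\ker\theta_\tau$ is the fundamental group of a double covering $M'$ of $M$, and in particular it is finitely generated. The surface $M'$ is non-orientable because $\ker\theta_\tau$ contains one of the $c_i$. A closed non-orientable surface satisfies $b_1=1-\chi$, and here $\chi(M)=1-m$ and $\chi(M')=2-2m$. Since $b_1$ depends only on the fundamental group, we obtain
\[
b_1(X/\tau)=m\quad\text{and}\quad b_1(X)=2m-1.
\]
Each of the inequalities~\eqref{eq:betti} therefore reduces to $m\leq2$. If there were a separating map from $X$ to $S$, Theorem~\ref{th:betti} and Lemma~\ref{lem:plane} would give a homomorphism $\map{\lambda}{\pi_1(M)}{\Z}$ that reduces to $\theta_\tau$. By~\eqref{eq:pres}, we would have $\lambda(c_1)+\cdots+\lambda(c_{m+1})=0$. But exactly one term of this sum is odd.
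\end{proof}

\section*{Appendix}

We pass here from the generators of~\eqref{eq:pres} to those used in~\cite{GG}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We match the three cases with the three types in Theorem~\ref{th:type}. Since $\theta_\tau$ is onto, it has type $(1,0)$ exactly when $M=\rp$. This gives case~(a).

For $M=N_2$, the change of basis $\alpha=c_1c_2$, $\beta=c_2^{-1}$ gives $\alpha\beta\alpha\beta^{-1}=c_1^2c_2^2$. The type is $(1,1)$ exactly when $\theta_\tau(\alpha)=\overline1$. This gives case~(b).

For $M=N_3$, set
\[
c_1=va_1,\qquad c_2=(a_2va_1)^{-1},\qquad c_3=a_2v[a_1,a_2].
\]
These elements form a basis of the free group on $v,a_1,a_2$, because $c_1c_2=a_2^{-1}$, $c_2c_3=a_2a_1^{-1}a_2^{-1}$ and $v=c_1a_1^{-1}$. By~\eqref{eq:dyck}, $c_1^2c_2^2c_3^2=v^2[a_1,a_2]$. The homomorphism $\theta$ sends $c_1,c_2,c_3$ to $\overline0,\overline0,\overline1$, so it has type $(1,2)$. If $\theta_\tau$ is equivalent to $\theta$, it thus has type $(1,2)$ for a suitable identification of $\pi_1(X/\tau)$ with $\pi_1(N_3)$, and Theorem~\ref{th:type} holds for any identification. Conversely, by~\eqref{eq:swap}, the substitution
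\[
(c_i,c_{i+1})\longmapsto(c_{i+1},\,c_{i+1}^{-2}c_ic_{i+1}^2)
\]
defines an automorphism of $\pi_1(N_3)$ that exchanges the values on $c_i$ and $c_{i+1}$ of any homomorphism to $\Z_2$. So every homomorphism of type $(1,2)$ is equivalent to $\theta$. This gives case~(c).
\end{proof}

\begin{thebibliography}{GGL2}
{\small

\bibitem[Bo]{Bo} K.~Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are, \emph{Fund.\ Math.} \textbf{20} (1933), 177--190.

\bibitem[FH]{FH} E.~Fadell and S.~Husseini, The Nielsen number on surfaces, \emph{Contemp.\ Math.} \textbf{21} (1983), 59--98.

\bibitem[Go]{Go} D.~L.~Gon\c{c}alves, The Borsuk-Ulam theorem for surfaces, \emph{Quaest.\ Math.} \textbf{29} (2006), 117--123.

\bibitem[GG]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, The Borsuk-Ulam theorem for maps into a surface, \emph{Topology Appl.} \textbf{157} (2010), 1742--1759. Statements are numbered as in arXiv:1003.4904.

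\bibitem[GGL1]{GGL1} D.~L.~Gon\c{c}alves, J.~Guaschi and V.~C.~Laass, The Borsuk-Ulam property for homotopy classes of selfmaps of surfaces of Euler characteristic zero, arXiv:1608.00397.

\bibitem[GGL2]{GGL2} D.~L.~Gon\c{c}alves, J.~Guaschi and V.~C.~Laass, Free cyclic actions on surfaces and the Borsuk-Ulam theorem, arXiv:2204.02065.

\bibitem[Ha]{Ha} A.~Hatcher, Algebraic Topology, Cambridge University Press, Cambridge (2002).

\bibitem[LP]{LP} V.~C.~Laass and C.~de Miranda e Pereiro, The Borsuk-Ulam theorem for $n$-valued maps between surfaces, arXiv:2301.07148.

\bibitem[Ri]{Ri} I.~Richards, On the classification of noncompact surfaces, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{106} (1963), 259--269.

\bibitem[Sc]{Sc} G.~P.~Scott, Braid groups and the group of homeomorphisms of a surface, \emph{Proc.\ Camb.\ Phil.\ Soc.} \textbf{68} (1970), 605--617.

}
\end{thebibliography}

\end{document}
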